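\documentclass[reqno]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title{Betti numbers and cohomology of graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin and Zara compared the equivariant cohomology of a graph with its
combinatorial Betti numbers, assuming that the graph can be oriented without
cycles. We give an exact formula for the discrepancy, valid for every graph.
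It shows that their estimates hold without this assumption, and examples show
that they are then sharp. We also give a necessary and sufficient condition
for the cohomology to be a free module. Finally, we show that their later
freeness theorem for three-independent graphs is false in the presence of
cycles, even when all zeroth Betti numbers are equal to one.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $\Gamma$ be a $d$-valent graph and $\alpha$ an axial function on it with
values in an $n$-dimensional space $\fg^*$. If $(\Gamma,\alpha)$ comes from a
Hamiltonian torus action, its cohomology and its Betti numbers satisfy
$$\dim H^{2k}(\Gamma,\alpha)=\sum_r\beta_r\dim S^{k-r}(\fg^*).$$
Guillemin and Zara \cite{GZ1} proved that for an abstract graph this identity
holds up to an error $O(k^{n-1-l})$. They assumed that the weights are
$l$-independent, that certain subgraphs have zeroth Betti number one, and that
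$\Gamma$ satisfies the \emph{no-cycle condition}. Later work
\cite{GZ2,GZ3,McD} removed the error term in many cases, but it proceeds by
Morse theory and so keeps the no-cycle condition. This article is about what
remains true without that condition.

The article has two parts. In Part~1 we fix notation and recall the earlier
results. Part~2 contains the new ones.

In sections \ref{sec:thom}--\ref{sec:error} we replace the Morse filtration of
the cohomology by a filtration which needs no orientation. For \emph{every}
pair $(\Gamma,\alpha)$ it expresses the error as a sum over the faces of
$\Gamma$, and shows that the error is a polynomial in $k$ for $k>d-n$. In
section \ref{sec:zeroth} we deduce that the no-cycle condition can be deleted
from the main theorems of \cite{GZ1}, and that their hypothesis on zeroth Betti
numbers is necessary as well as sufficient. In section \ref{sec:planar} we
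prove, again for every pair, an inequality between two integers computed from
planar graphs. Equality holds exactly when the cohomology is a free module.
This answers a question of McDaniel \cite{McD}, and gives a short proof of the
freeness theorems of \cite{GZ2,GZ3}.

The last two sections show how far these results can be pushed. In section
\ref{sec:triang} we show that the exponent $n-1-l$ is optimal for every $l$,
and that the range $k>d-n$ is optimal too. One might still hope that, for
three-independent graphs, the error vanishes as soon as \emph{all} faces,
including $\Gamma$ itself, have zeroth Betti number one. This would be the
theorem of \cite{GZ2} without the no-cycle condition. We disprove it in
section \ref{sec:counter}. We do not settle the same question for
four-independent graphs.

\setcounter{section}{1}
\subsection{Graphs and axial functions}
\label{sec:graphs}

We use the setting of Part~2 of \cite{GZ1}. Let $\fg$ be a real vector space of
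dimension $n$, let $S=S(\fg^*)$, and let $\Gamma$ be a finite simple $d$-valent
graph. An \emph{axial function} assigns to each vertex $p$ and each edge $e$ at
$p$ a non-zero \emph{weight} $\alpha_{p,e}\in\fg^*$, subject to three axioms.
\begin{enumerate}
\item[(A1)] If $e$ joins $p$ to $q$, then $\alpha_{p,e}=-\alpha_{q,e}$.
\item[(A2)] The weights at a vertex are pairwise linearly independent.
\item[(A3)] If $e$ joins $p$ to $q$, the other edges at $p$ can be matched with
the other edges at $q$ so that matched weights are congruent modulo
$\alpha_{p,e}$.
\end{enumerate}
The pair $(\Gamma,\alpha)$ is \emph{$l$-independent} if any $l$ or fewer
weights at a vertex are linearly independent.

The \emph{cohomology ring} $H=H(\Gamma,\alpha)$ consists of the maps $f$ from
the vertices to $S$ such that $f(p)\equiv f(q)$ modulo $\alpha_{p,e}$ whenever
$e$ joins $p$ to $q$. Those with values in $S^k$ form $H^{2k}(\Gamma,\alpha)$.
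By ``degree'' we always mean the polynomial degree $k$.

Given a subspace $L$ of $\fg^*$, keep all the vertices of $\Gamma$ and only
those edges whose weights lie in $L$. A connected component $F$ of such a
subgraph will be called a \emph{face}. (These are the components of the graphs
$\Gamma_{\fh}$ of \cite{GZ1}, and the ``slices'' of \cite{McD}.) By (A3), the
number $d_F$ and the span $L_F$ of the weights of $F$ at a vertex do not depend
on the vertex. We call $r_F=\dim L_F$ the \emph{rank} of $F$. A face carries an
axial function with values in $L_F$. Its own faces are the faces of $\Gamma$
contained in it, and the proper ones have smaller rank and smaller valence.

Let $H_F$ be the cohomology ring of $F$ with values in $S(L_F)$, and let
$$H(F)=H_F\otimes_{S(L_F)}S$$
be the one with values in $S$. The \emph{Thom class} $\tau_F$ vanishes off $F$,
and at a vertex $p$ of $F$ it is the product of the $d-d_F$ weights of the edges
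at $p$ which are not in $F$. By (A3), multiplication by $\tau_F$ is an injective
map $H(F)\to H$, the \emph{Gysin map}. If $F'\subset F$ and $\tau^F_{F'}$ is the
Thom class of $F'$ in $F$, then $\tau_{F'}=\tau_F\,\tau^F_{F'}$.

\subsection{Betti numbers}
\label{sec:betti}

Choose $\xi\in\fg$ on which no weight vanishes, and let $\sigma_p$ be the number
of edges at $p$ with $\alpha_{p,e}(\xi)<0$. The \emph{Betti number} $\beta_r$ is
the number of vertices with $\sigma_p=r$. It does not depend on $\xi$
\cite[Theorem~2.5]{GZ1}. In particular $\beta_r=\beta_{d-r}$, as one sees by
replacing $\xi$ with $-\xi$. Set
\begin{equation}
\label{eq:error}
\E_k=\dim H^{2k}(\Gamma,\alpha)-\sum_r\beta_r\dim S^{k-r},\qquad
\E(t)=\sum_{k\ge0}\E_k\,t^k .
\end{equation}
We call $\E(t)$ the \emph{error series}. For a face $F$ we write $\beta_r(F)$
and $\E_F(t)$ for the Betti numbers and the error series of $F$, regarded as a
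graph with weights in $L_F$.

\subsection{The no-cycle condition}
\label{sec:known}

The vector $\xi$ directs each edge away from the endpoint at which its weight
is positive on $\xi$. The \emph{no-cycle condition} says that, for some $\xi$,
there is no directed cycle. The following results are known \emph{under this
condition}.
\begin{enumerate}
\item $\E_k\le0$ for all $k$ \cite[(2.28)]{GZ1}.
\item If $(\Gamma,\alpha)$ is $l$-independent and $\beta_0(F)=1$ for all faces
of rank less than $l$, then $\E_k=O(k^{n-1-l})$. If $l=n$, then $\E_k=0$ for
$k>d-n$ \cite[Theorems~2.6 and~2.7]{GZ1}.
\item If $(\Gamma,\alpha)$ is three-independent and $\beta_0(F)=1$ for all faces
of rank two, then $H$ is a free $S$-module and $\E=0$ \cite{GZ2}.
\item More generally, $H$ has a basis of Morse-theoretic Thom classes if and
only if the cohomology of each face of rank two has one \cite{GZ3,McD}.
\end{enumerate}
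Of these we will use only the first. Without the no-cycle condition it is known
that $H$ is free when $n=2$ \cite{Lu}, and that the case $d=n$ is governed by
face rings \cite{MMP}. Examples of non-free modules, for graphs whose weights
are defined only up to sign, can be found in \cite{GKZ}.

We will also use the standard properties of the local cohomology modules
$H^i_{\fm}$ at the ideal $\fm=\fg^*S$: the long exact sequence, the relation
with depth, and local duality \cite[Chapter~3]{BH}.

\setcounter{section}{2}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\subsection{The Thom filtration}
\label{sec:thom}

From now on $(\Gamma,\alpha)$ is arbitrary, and in particular may have cycles
for every $\xi$. Let
$$H_{(r)}=\sum_{r_F\le r}\tau_F\,H(F),\qquad
0=H_{(-1)}\subset H_{(0)}\subset\dots\subset H_{(n)}=H .$$
The last equality holds because the components of $\Gamma$ are faces. For each
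face $F$, let $P_F$ be the quotient of $H_F$ by the Gysin images of all the
proper faces of $F$. It is a graded $S(L_F)$-module, and
$$P_F\otimes_{S(L_F)}S=H(F)\Big/\sum_{F'\subsetneq F}\tau^F_{F'}H(F').$$

\begin{theorem}
\label{th:filtration}
The module $P_F$ is finite dimensional. It is one-dimensional in degree zero,
and it vanishes in degrees greater than $d_F-r_F$. The Gysin maps induce
isomorphisms
\begin{equation}
\label{eq:graded}
\bigoplus_{r_F=r}P_F\otimes_{S(L_F)}S\;\longrightarrow\;H_{(r)}/H_{(r-1)},
\end{equation}
which raise the degree by $d-d_F$ on the summand indexed by $F$.
\end{theorem}

This filtration is a combinatorial counterpart of the orbit filtration in
equivariant homology \cite{AFP}. The idea of splitting a Hilbert series over the
flats of an arrangement by localization goes back to Solomon and Terao
\cite{ST}.

For a prime ideal $\fp$ of $S$, let $\Gamma_{\fp}$ consist of all the vertices
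of $\Gamma$ and the edges whose weights lie in $\fp$. Its components are faces.

\begin{lemma}
\label{lem:local}
For every face $F$,
$$(\tau_FH(F))_{\fp}=\bigoplus_{F'}(\tau_{F'}H(F'))_{\fp},$$
where $F'$ runs over the components of $F\cap\Gamma_{\fp}$.
\end{lemma}

\begin{proof}
A congruence modulo a weight outside $\fp$ becomes vacuous over $S_{\fp}$. Hence
$H(F)_{\fp}=\bigoplus H(F')_{\fp}$. The values of $\tau^F_{F'}$ on $F'$ are units
of $S_{\fp}$, and their inverses satisfy the congruences along $F'$. Thus
$\tau^F_{F'}$ is a unit of the ring $H(F')_{\fp}$. Now multiply by $\tau_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:filtration}]
In proving the assertions about $P_F$ we may assume that $F=\Gamma$ and
$L_F=\fg^*$, so that $P_\Gamma=H/H_{(n-1)}$. The case $n=0$ is trivial, so let
$n\ge1$. If $\fp\ne\fm$, the components of $\Gamma_{\fp}$ are proper faces, and
Lemma~\ref{lem:local} gives $(P_\Gamma)_{\fp}=0$. Hence $P_\Gamma$ is finite
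dimensional. Its part of degree zero consists of the constants, since $\Gamma$
is connected and the Thom classes of proper faces have positive degree.

Next we prove (\ref{eq:graded}), for arbitrary $\Gamma$. The map is well defined
and onto. Since $P_F$ is finite dimensional,
\begin{equation}
\label{eq:pieces}
P_F\otimes_{S(L_F)}S\ \text{ has a finite filtration with quotients }S/L_FS,
\end{equation}
one copy being generated in degree $j$ for each basis vector of $P_F$ of degree
$j$. A non-zero kernel would therefore have an associated prime $\fp=LS$, where
$L$ is the span of the weights of some face of rank $r$.

Localize at this prime. The components of $\Gamma_{\fp}$ have rank at most $r$,
and those of rank $r$ are exactly the faces with $L_F=L$. These faces index the
summands on the left of (\ref{eq:graded}) which survive localization. By
Lemma~\ref{lem:local}, $(H_{(r)})_{\fp}$ is the direct sum of the modules
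$(\tau_FH(F))_{\fp}$ over all components $F$ of $\Gamma_{\fp}$. By the same
lemma, $(H_{(r-1)})_{\fp}$ is the sum of the modules $(\tau_{F'}H(F'))_{\fp}$
over all faces $F'\subset\Gamma_{\fp}$ of rank less than $r$. So
(\ref{eq:graded}) is bijective at $\fp$, and its kernel is zero.

It remains to bound the degrees in $P_F$, which we do by induction on the rank.
Assume again that $F=\Gamma$ and $L_F=\fg^*\neq0$. Since $H$ is torsion free and
$P_\Gamma$ is finite dimensional, the sequence
$0\to H_{(n-1)}\to H\to P_\Gamma\to0$ gives an injection
$$P_\Gamma\hookrightarrow H^1_{\fm}(H_{(n-1)}).$$
By (\ref{eq:graded}), (\ref{eq:pieces}) and the inductive hypothesis,
$H_{(n-1)}$ has a filtration whose quotients are polynomial rings $S/L_{F'}S$ in
$n-r_{F'}$ variables, generated in degrees $j\le d-r_{F'}$. For such a quotient,
$H^1_{\fm}$ vanishes unless $n-r_{F'}=1$. In that case it lies in degrees at
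most $j-1\le d-n$. Hence $P_\Gamma$ vanishes in degrees greater than $d-n$.
\end{proof}

\subsection{The error series}
\label{sec:error}

The Betti numbers can be split over the faces in the same way as the
cohomology. Comparing the two splittings gives our main formula.

\begin{theorem}
\label{th:error}
For every pair $(\Gamma,\alpha)$,
\begin{equation}
\label{eq:main}
\E(t)=\sum_F\frac{t^{\,d-d_F}\,\epsilon_F(t)}{(1-t)^{\,n-r_F}}\,,
\end{equation}
the sum being over all faces. Here $\epsilon_F$ is a polynomial which depends
only on the face $F$ and its weights, and
$$\deg\epsilon_F\le d_F-r_F,\qquad \epsilon_F(0)=1-\beta_0(F).$$
\end{theorem}

\begin{proof}
Let $h_F(t)$ be the Hilbert series of $P_F$. By Theorem~\ref{th:filtration} it
is a polynomial of degree at most $d_F-r_F$ with $h_F(0)=1$, and
\begin{equation}
\label{eq:hilb}
\sum_k\dim H^{2k}(\Gamma,\alpha)\,t^k
=\sum_F\frac{t^{\,d-d_F}\,h_F(t)}{(1-t)^{\,n-r_F}}\,.
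\end{equation}

Let $E_p^+$ be the set of the $d-\sigma_p$ edges at $p$ whose weights are
positive on $\xi$. Expanding $(t+(1-t))^{d-\sigma_p}=1$ gives
$$t^{\sigma_p}=\sum_{A\subset E_p^+}t^{\,d-|A|}(1-t)^{|A|}.$$
Each pair $(p,A)$ determines a face, namely the face $F$ through $p$ for which
$L_F$ is spanned by the weights of $A$. Summing over the pairs which determine a
given face $F$, put
$$b_F(t)=\sum_{(p,A)}t^{\,d_F-|A|}(1-t)^{|A|-r_F}.$$
Since $r_F\le|A|\le d_F$, this is a polynomial of degree at most $d_F-r_F$. Only
the pairs with $|A|=d_F$ contribute to $b_F(0)$, so $b_F(0)=\beta_0(F)$. By
construction,
\begin{equation}
\label{eq:bettisum}
\frac{\sum_r\beta_rt^r}{(1-t)^n}
=\sum_F\frac{t^{\,d-d_F}\,b_F(t)}{(1-t)^{\,n-r_F}}\,.
\end{equation}
Subtracting (\ref{eq:bettisum}) from (\ref{eq:hilb}) gives (\ref{eq:main}) with
$\epsilon_F=h_F-b_F$. Applied to $F$ itself, (\ref{eq:main}) expresses
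$\epsilon_F$ in terms of $\E_F$ and the polynomials of the proper faces of $F$.
So, by induction, $\epsilon_F$ does not depend on $\xi$.
\end{proof}

\begin{corollary}
\label{cor:poly}
For every pair $(\Gamma,\alpha)$, the error $\E_k$ agrees with a polynomial in
$k$ for all $k>d-n$. Let $2\le l\le n$, and suppose that $\E_F=0$ for all faces
of rank less than $l$; this is automatic for $l=2$. Then $\E_F=\epsilon_F$ for
the faces of rank $l$. The polynomial is zero if $l=n$, and for $l<n$
\begin{equation}
\label{eq:leading}
\E_k=\Big(\sum_{r_F=l}\E_F(1)\Big)\frac{k^{\,n-1-l}}{(n-1-l)!}+O(k^{\,n-2-l}).
\end{equation}
\end{corollary}

\begin{proof}
The right side of (\ref{eq:main}) is a linear combination of terms
$t^a/(1-t)^m$ with $a-m\le d-n$. The coefficient of $t^k$ in such a term is
polynomial in $k$ for $k>a-m$. Vertices and edges have $\epsilon_F=0$, and hence
$\E_F=0$. If $\E_F=0$ for all faces of rank less than $l$, then (\ref{eq:main}),
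applied to each face in turn, gives $\epsilon_F=0$ in ranks less than $l$ and
$\epsilon_F=\E_F$ in rank $l$. The remaining assertions follow.
\end{proof}

\subsection{The zeroth Betti numbers of the faces}
\label{sec:zeroth}

The case $l=2$ of Corollary~\ref{cor:poly} is the case $l=2$ of Theorems~2.6
and~2.7 of \cite{GZ1}, without the no-cycle condition. We now treat the other
cases.

\begin{theorem}
\label{th:zeroth}
Let $(\Gamma,\alpha)$ be $l$-independent, where $3\le l\le n$. The following are
equivalent:
\begin{enumerate}
\item $\beta_0(F)=1$ for every face of rank two;
\item $\beta_0(F)=1$ for every face of rank less than $l$;
\item $\E_k=O(k^{\,n-1-l})$.
\end{enumerate}
If they hold and $l=n$, then $\E_k=0$ for all $k>d-n$.
\end{theorem}

\begin{proof}
A face of rank less than $l$ has $d_F=r_F$, so $\epsilon_F$ is the constant
$1-\beta_0(F)$. Moreover $\beta_0(F)\ge1$, since the weights of $F$ at a vertex
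are independent and can all be made positive by a choice of $\xi$.

If (2) holds, only faces of rank at least $l$ contribute to (\ref{eq:main}).
This gives (3) and the last assertion. If (2) fails, let $r<l$ be the least rank
of a face with $\beta_0(F)>1$. The contributions of the faces of rank $r$ cannot
cancel, so $\E_k\sim-c\,k^{\,n-1-r}$ with $c>0$, and (3) fails.

Clearly (2) implies (1). Assume (1), and let $F$ be a face with $3\le r_F<l$.
To each vertex $p$ of $F$ attach the simplicial cone in $L_F^*$ on which the
weights of $F$ at $p$ are non-negative. By (A1) and (A3), the cones of adjacent
vertices have a common facet and lie on opposite sides of it. Glue them along
these facets. The glued space maps properly to $L_F^*$, and a generic point has
$\beta_0(F)$ preimages. By (1) the cones wind exactly once about each cone of
codimension two. The map is therefore a covering over the complement of finitely
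many cones of codimension at least three. This complement is simply connected
and its preimage is connected, so $\beta_0(F)=1$.
\end{proof}

\subsection{Planar projections}
\label{sec:planar}

Let $n\ge2$. Call a plane $\fk\subset\fg$ \emph{generic} if there is a flag
$$\fk=\fk_2\subset\fk_3\subset\dots\subset\fk_n=\fg,\qquad\dim\fk_j=j,$$
such that any $j$ or fewer linearly independent weights of $\Gamma$ remain
independent on $\fk_j$. Almost every plane is generic. Restricting the weights
to $\fk_j$ gives an axial function on $\Gamma$ with the same Betti numbers. For
$j\ge3$ it also has the same faces of rank two. Let $\E^{\fk}(t)$ be the error
series of the restriction to $\fk$. By Corollary~\ref{cor:poly} it is a
polynomial, and so is $\E_F(t)$ when $r_F=2$.

\begin{theorem}
\label{th:free}
For every pair $(\Gamma,\alpha)$ and every generic plane $\fk$,
\begin{equation}
\label{eq:free}
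\E^{\fk}(1)\;\ge\;\sum_{r_F=2}\E_F(1).
\end{equation}
Equality holds if and only if $H$ is a free $S$-module, and in that case
$\E(t)=\E^{\fk}(t)/(1-t)^{n-2}$.
\end{theorem}

The statement and its proof are modelled on Yoshinaga's criteria for the
freeness of a hyperplane arrangement \cite{Y1,Y2}.

\begin{proof}
The module $H$ is the kernel of a map of free modules, namely
$$(f,g)\longmapsto\big(f(p)-f(q)-g_e\,\alpha_{p,e}\big)_e ,$$
where the endpoints $p,q$ of each edge $e$ are taken in some fixed order. It is
therefore a second syzygy and has depth at least two. For $n=2$ it is free, and
equality in (\ref{eq:free}) follows from (\ref{eq:main}).

Let $n\ge3$, let $\fk_{n-1}=\ker x$, and let $H'$ be the cohomology of the
restriction to $\fk_{n-1}$. Since $x$ is not proportional to a weight,
restriction gives an exact sequence
\begin{equation}
\label{eq:restrict}
0\longrightarrow H/xH\longrightarrow H'\longrightarrow Q\longrightarrow0 .
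\end{equation}
We claim that $Q$ is finite dimensional. Let $\fp\ne\fm$ be a prime containing
$x$, and let $L\ne\fg^*$ be the span of the weights lying in $\fp$. By
genericity $x\notin L$, so both $S$ and $S/xS$ are free over $S(L)$. Let $H_L$
be the cohomology of $\Gamma_{\fp}$ with values in $S(L)$. Then $H_{\fp}$ and
$H'_{\fp}$ are the localizations of $H_L\otimes_{S(L)}S$ and
$H_L\otimes_{S(L)}S/xS$. Thus $Q_{\fp}=0$, which proves the claim. Since $H'$
has depth at least two, it follows that
\begin{equation}
\label{eq:Q}
Q\cong H^1_{\fm}(H/xH).
\end{equation}
Hence, if $H$ is free, then $Q=0$ and $H'$ is free. Conversely, if $Q=0$ and
$H'$ is free, then $H$ is free.

Suppose that $n=3$. Then $H'$ is free, so $H$ is free if and only if $Q=0$. If
$Q(t)$ is the Hilbert series of $Q$, then (\ref{eq:restrict}) gives
$$(1-t)\,\E(t)=\E^{\fk}(t)-Q(t).$$
By (\ref{eq:main}), the value of the left side at $t=1$ is
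$\sum_{r_F=2}\E_F(1)$. So the two sides of (\ref{eq:free}) differ by $\dim Q$,
and the theorem follows.

Suppose that $n\ge4$. By induction it suffices to show that $Q=0$ whenever $H'$
is free. In that case $H'$ has depth at least three, and (\ref{eq:restrict})
gives $H^2_{\fm}(H/xH)=0$. Multiplication by $x$ on $H^2_{\fm}(H)$ is therefore
onto. This module is dual to $\operatorname{Ext}_S^{n-2}(H,S)$. As $H$ is a
second syzygy, the latter vanishes at all primes of height less than $n$, and so
is finite dimensional. A finite dimensional graded module on which $x$ is onto
is zero. Thus $H^2_{\fm}(H)=0=H^1_{\fm}(H)$, and $Q=0$ by (\ref{eq:Q}).
\end{proof}

\begin{corollary}
\label{cor:free}
Suppose that $\E_F=0$ for every face of rank two, and let $\fk$ be a generic
plane. Then $H$ is free with $\beta_r$ generators in $H^{2r}$ for each $r$ if and
only if $\E^{\fk}_k\le0$ for all $k$.
\end{corollary}

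\begin{proof}
If all $\E^{\fk}_k\le0$, then (\ref{eq:free}) forces $\E^{\fk}=0$ and is an
equality. So $H$ is free and $\E=0$. The converse follows from the last
assertion of Theorem~\ref{th:free}.
\end{proof}

\begin{remark*}
Under the no-cycle condition, choose $\fk$ to contain a vector $\xi$ which gives
no cycles. Then $\E^{\fk}_k\le0$ by item~(1) of \S\ref{sec:known}. We recover
the freeness theorems of \cite{GZ2,GZ3}, and see that they need the no-cycle
condition only through this inequality for one planar projection.
\end{remark*}

\subsection{Graphs and triangulations}
\label{sec:triang}

All our examples come from one construction. Let $n\ge2$, let
$W=\fg\oplus\RR$ with coordinates $(u,w)$, and let $G$ be the group of maps
$$(u,w)\longmapsto(u+wa,\pm w),\qquad a\in\fg .$$
These maps fix $\fg$ pointwise and preserve volume. Consider a finite connected
complex of $(n+1)$-dimensional simplicial cones $C_p\subset W$ whose facets are
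glued in pairs by elements of $G$, two glued cones lying on opposite sides of
their common facet. Assume that no extreme ray lies in $\fg$.

\begin{lemma}
\label{lem:cones}
After suitable stellar subdivisions of the cones $C_p$, the dual graph of the
complex is simple and carries an $n$-independent axial function. The weight
$\alpha_{p,e}$ is the restriction to $\fg$ of a linear function which vanishes
on the facet $e$ of $C_p$ and is positive inside $C_p$.
\end{lemma}

\begin{proof}
On each extreme ray take the generator with $|w|=1$. These generators are
matched by the gluings. Subdivide each cone at a generic interior vector. If a
cone of the new complex has generators $v_0,\dots,v_n$ and
$m=|\det(v_0,\dots,v_n)|$, subdivide it again at $(v_0+\dots+v_n)/m$. By
genericity none of the new generators lies in $\fg$, and now every cone has
determinant $\pm1$. The first subdivision removes loops from the dual graph, and
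the second removes multiple edges.

Let $x_0,\dots,x_n$ be the basis dual to the generators of $C_p$, and take as
weights at $p$ the restrictions of the $x_j$ to $\fg$. Any $n$ of them are
independent, because no generator lies in $\fg$. Let $C_q$ be glued to $C_p$
along the facet $x_0=0$. Since the determinants agree up to sign, the remaining
generator of $C_q$ has the form $-v_0+\sum_{j>0}c_jv_j$. The dual basis for
$C_q$ is then $-x_0$ and $x_j+c_jx_0$, $j>0$. This gives (A1) and (A3).
\end{proof}

The zeroth Betti numbers of this graph can be read off from the complex. The
number $\beta_0(\Gamma)$ counts the cones which contain a generic $\xi\in\fg$. A
face $F$ of rank $r<n$ consists of the cones arranged about a cone $\rho$ of
codimension $r$. Since $\fg$ maps onto $W/\operatorname{span}\rho$, the number
$\beta_0(F)$ counts how often these cones cover a generic point of
$W/\operatorname{span}\rho$.

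We will also take products with a single edge $I$ whose weight is a new
variable $y$. A class on $\Gamma\times I$ is a pair of elements of $H[y]$ whose
difference is divisible by $y$, and $\sum\beta_rt^r$ is multiplied by $1+t$.
Hence
\begin{equation}
\label{eq:product}
\E_{\Gamma\times I}(t)=\frac{1+t}{1-t}\,\E_{\Gamma}(t).
\end{equation}
This operation preserves $l$-independence. The faces of $\Gamma\times I$ are
products of faces, and $\beta_0$ is multiplicative.

\begin{theorem}
\label{th:sharp}
For $2\le l\le n$ there is a connected $l$-independent pair of valence $n+1$
whose faces of rank less than $l$ all have $\beta_0=1$, and for which
$$\E(t)=\big(1+(l-1)t\big)\Big(\frac{1+t}{1-t}\Big)^{n-l}.$$
Thus $\E_k$ has exact order $k^{\,n-1-l}$ if $l<n$, and $\E_{d-n}\neq0$ if $l=n$.
\end{theorem}

\begin{proof}
By (\ref{eq:product}) we may assume that $l=n$. Triangulate the flat torus
$\RR^n/\ZZ^n$, regard $\RR^n$ as the hyperplane $w=1$, and apply
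Lemma~\ref{lem:cones} to the cones over the simplices. Let $v$ be the number of
vertices of the subdivided triangulation. The faces of rank less than $n$ have
$\beta_0=1$. No cone meets $\fg-\{0\}$, so $\beta_0(\Gamma)=0$. By
Theorem~\ref{th:error}, $\E(t)=1+\E_1t$.

A simplex has $\sigma_p=1$ exactly when $\xi$ points into it from one of its
vertices, so $\beta_1=v$. The elements of $H^2(\Gamma,\alpha)$ are the
differentials of those continuous functions on $\RR^n$ which are affine on each
simplex and are sums of a linear and a periodic function. Hence
$\dim H^2(\Gamma,\alpha)=n+v-1$, and $\E_1=n-1$.
\end{proof}

Graphs of periodic tilings have been used in GKM theory for other purposes; see
\cite{AB,So}.

\subsection{A counterexample}
\label{sec:counter}

For a connected graph $\E_0=1-\beta_0$, so the examples of
Theorem~\ref{th:sharp} have $\E\neq0$ for a simple reason: they have no
minimum. The next theorem shows that zeroth Betti numbers are not the only
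obstruction.

\begin{theorem}
\label{th:counter}
There is a connected, four-valent, three-independent pair with $n=3$ such that
every face, including $\Gamma$ itself, has $\beta_0=1$, while
$$\E(t)=b\,t\qquad\text{with }b\ge4 .$$
Its cohomology is not a free module. For each $n>3$ there is a connected
three-independent pair all of whose faces have $\beta_0=1$ and for which $\E_k$
has exact order $k^{\,n-4}$.
\end{theorem}

We first identify the coefficient $b$.

\begin{lemma}
\label{lem:X}
Let $(\Gamma,\alpha)$ be connected, four-valent and three-independent, with
$n=3$, and suppose that every face has $\beta_0=1$. Let $X$ be obtained from
$\Gamma$ by attaching a disc along each face of rank two. Then
$\E(t)=b_1(X)\,t$, where $b_1(X)=\dim H_1(X;\RR)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:error}, $\E(t)=\E_1t$. We will show that
$H^2(\Gamma,\alpha)\cong H_2(X;\RR)$.

Fix a determinant $[\,\cdot\,,\cdot\,,\cdot\,]$ on $\fg^*$. Let $a_1,\dots,a_4$
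be the weights of the edges $e_1,\dots,e_4$ at a vertex $p$. Let $F_{ij}$ be the
polygon through $e_i$ and $e_j$, oriented so that it leaves $p$ along $e_i$. For
$f\in\fg^*$ put
$$z_{ij}(f)=\frac{[a_i,a_j,f]}{[a_i,a_j,a_k]\,[a_i,a_j,a_m]}\,,\qquad
\{i,j,k,m\}=\{1,2,3,4\}.$$
This array is antisymmetric. Its row sums vanish, as one checks by taking for
$f$ each of the weights. The map $f\mapsto(z_{ij}(f))$ is injective, so it is an
isomorphism onto the three-dimensional space of antisymmetric $4\times4$ arrays
with vanishing row sums.

Let $e_i$ join $p$ to $q$, and use primes for the data at $q$, numbered as in
(A3). Then $F'_{ji}=F_{ij}$ and $a_j'\wedge a_i'=a_i\wedge a_j$, and therefore
$z'_{ji}(f)=z_{ij}(f)$. It follows that $f(p)\equiv f(q)$ modulo $a_i$ if and
only if $z_{ij}(f(p))=z'_{ji}(f(q))$ for all $j\ne i$. An element of
$H^2(\Gamma,\alpha)$ is thus the same thing as an assignment of coefficients to
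the oriented polygons for which all row sums vanish. This is a two-cycle of $X$.

Each polygon has exactly one minimum, so the number of polygons is
$\sum_p\binom{4-\sigma_p}{2}=6+3\beta_1+\beta_2$. There are $2+2\beta_1+\beta_2$
vertices and twice as many edges. Hence $\chi(X)=4+\beta_1$, and
$$\dim H^2(\Gamma,\alpha)=\chi(X)-1+b_1(X)=3+\beta_1+b_1(X).\qedhere$$
\end{proof}

To make $b_1(X)$ positive we will use a complex of cones which is branched along
certain edges. Each of these edges will be folded onto itself, in such a way
that the corresponding polygon of $\Gamma$ still winds only once. The geometric
input is the following lemma, which is proved in the appendix.

\begin{lemma}
\label{lem:cover}
There are a solid tetrahedron $T\subset\RR^3$, eight points $c_a$ outside it,
and a finite covering $N\to T$ branched over finitely many disjoint broken
lines, with the following properties.
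\begin{enumerate}
\item Each broken line consists of two segments, its \emph{legs}, which run from
a common interior \emph{corner} to $\partial T$. The monodromy about it is a
transposition.
\item Each leg has a \emph{type} $a$, and points directly away from $c_a$.
\item $\partial N$ has eight components $N_a$, and $N_a\to\partial T$ is the
double covering branched at the endpoints of the legs of type $a$.
\item $N$ has at most four connected components.
\item The translates $T_a=T-c_a$ subtend disjoint cones at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $\fg=\RR^3$. The construction has three steps.

\emph{Step 1: the space $K$.} In $T_a$ the legs of type $a$ point away from the
origin. Prolong them to infinity. The resulting \emph{branch rays} have distinct
directions, and an even number of them leave each $T_a$. Let $N'$ be the double
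covering of the complement of the interiors of the $T_a$, branched along these
rays. By (3), the part of $\partial N'$ over $\partial T_a$ can be identified
with $N_a$. Glue $N$ to $N'$ along these eight surfaces. Off the branch curves,
the resulting connected space has charts in $\RR^3$ which differ by
translations.

Identify $\RR^3$ with the hemisphere $w>0$ of the sphere $S^3$ of rays in $W$,
by $u\mapsto(u,1)$. Translations then become elements of $G$. Adding the equator
$w=0$ completes $N'$ by a surface $\Sigma$, which is a branched double covering
of the equator. Let $\iota$ be its covering involution, and let $K$ be the
compact space obtained by identifying $x$ with $\iota x$ for all $x\in\Sigma$.
Put $\kappa(u,w)=(u,-w)$. If $x\ne\iota x$, we get a chart of $K$ at this point
by using the projection to $S^3$ near $x$, and the projection followed by
$\kappa$ near $\iota x$. Thus, off the branch curves, $K$ is locally modelled on
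$S^3$ with transition maps in $G$. Moreover
\begin{equation}
\label{eq:once}
\text{the locus $w=0$ in $K$ is $\Sigma/\iota$, and covers the equator once.}
\end{equation}

\emph{Step 2: the triangulation.} Consider a branch ray, starting at the corner
$u\in T_a$. In $S^3$ it is the upper half of the segment from $v=(u,1)$ to
$\kappa v$. Choose $z_0,z_1,z_2\in\fg$ spanning a narrow cone with $u$ in its
interior, and consider the spherical tetrahedra
$$\Delta_m=[v,\kappa v,z_m,z_{m+1}],\qquad m\in\ZZ/3 .$$
Their upper halves form a narrow cone about the branch ray, with apex $v$. This
cone is doubly covered by a neighborhood of the corresponding branch curve,
which therefore consists of six wedges. The identification by $\iota$ joins
opposite wedges, and turns them into copies of $\Delta_0,\Delta_1,\Delta_2$. In
$K$ these three tetrahedra are glued cyclically about the edge $[v,\kappa v]$,
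two of the gluings being the identity and the third being $\kappa$. In
particular they go around this edge \emph{once}.

Do this for every branch ray, choosing the cones so narrow that their
neighborhoods in $K$ meet only at corners. The closure of the rest of $K$ is a
compact polyhedron. Triangulate it by geodesic simplices so that the outer faces
$[v,z_m,z_{m+1}]$ and $[\kappa v,z_m,z_{m+1}]$ are subcomplexes. Extend the
triangulation over each wall $[v,\kappa v,z_m]$, and then over each $\Delta_m$,
by coning the boundary from an interior point. The edges $[v,\kappa v]$ are not
subdivided in this process. Any vertices on the locus $w=0$ are off the branch
curves, so we can move them slightly off that locus.

We now have a complex of cones to which Lemma~\ref{lem:cones} applies. Let
$(\Gamma,\alpha)$ be the resulting pair. It is connected, four-valent and
three-independent. The tetrahedra go once around every edge: we have just seen
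this for the edges $[v,\kappa v]$, and along the other edges $K$ is locally
modelled on $S^3$. So all faces of rank two have $\beta_0=1$. By
(\ref{eq:once}), $\beta_0(\Gamma)=1$ as well. Lemma~\ref{lem:X} now gives
$\E(t)=b\,t$ with $b=b_1(X)$.

\emph{Step 3: the topology of $X$.} The dual graph $\Gamma$ lies in $K$. Each of
its polygons encircles an edge of the triangulation and can be contracted to the
midpoint of that edge. So the inclusion extends to a map $X\to K$. Let $\Lambda$
be the graph with one vertex for $N'$, one vertex for each component of $N$, and
one edge for each surface $N_a$. Collapsing the pieces of $K$, away from collars
of the $N_a$, gives a map $K\to\Lambda$. Every loop in $\Lambda$ lifts, up to
homotopy, to a loop in $K$ which misses the branch curves. Such a loop can be
pushed off the edges of the triangulation, and then into $\Gamma$. Hence
$H_1(X)\to H_1(\Lambda)$ is onto. By (4), $\Lambda$ has eight edges and at most
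five vertices, so $b\ge4$.

If $H$ were free, its generators would be counted by
$\sum\beta_rt^r+b\,t(1-t)^3$. But the coefficient of $t^4$ in this polynomial is
$1-b<0$. Finally, the examples with $n>3$ are obtained by applying
(\ref{eq:product}) $n-3$ times.
\end{proof}

\begin{remarks*}
1. The weights in this example are real, as the axioms of Part~2 of \cite{GZ1}
allow. We do not claim that they satisfy the integrality conditions needed for
the graph of a manifold.

2. Along a folded edge, two of the weights at a vertex are congruent modulo the
other two, so the construction cannot give a four-independent graph. We do not
know whether $\E=0$ for every four-independent pair all of whose faces have
$\beta_0=1$.
\end{remarks*}

\subsection*{Appendix: The proof of Lemma \ref{lem:cover}}

We describe the covering by a family of bands labelled with transpositions, a
device which goes back to Montesinos \cite{Mo}. There will be four classes of
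bands, running along the sides of a skew quadrilateral. The bands of each class
will have their labels corrected by passing through those of the preceding
class.

The types are the pairs $a=(i,k)$ with $i\in\ZZ/4$ and $k\in\{0,1\}$. The sheets
of the covering are the sixteen symbols $(a,\pm)$. Let $\pi_a$ be the
transposition of $(a,+)$ and $(a,-)$. Any transposition can be conjugated into
any other by a product of at most two disjoint transpositions. So for each $i$,
each transposition $y$ of the sheets and each $j\in\{0,1\}$, we can choose a set
$D_i(y,j)$ of disjoint transpositions whose product conjugates $y$ into
$\pi_{(i+1,j)}$. Number the transpositions $s$ by distinct multiples $\nu(s)$
of~$10$.

Let $R$ be large. Identify $\RR^3$ with the hyperplane
$\lambda_0+\lambda_1+\lambda_2+\lambda_3=R$ in $\RR^4$, and let $T$ be given by
$\lambda_i\ge-2R$ for all $i$. For each $s\in D_i(y,j)$ define a band
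$B_i(s,y,j)$, of \emph{class} $i$. It is the union of two strips, $k=0$ and
$k=1$, consisting of the points of $T$ with
\begin{equation}
\label{eq:band}
\lambda_i=(\mu-1)R,\qquad\lambda_{i+2}=\nu(s)+k\mu,\qquad
\lambda_{i+3}=\nu(y)+2j+k\mu+\theta,
\end{equation}
where $\mu\ge0$ and $|\theta|\le\frac14$. The two strips are joined along the
\emph{fold} $\mu=0$, and they leave $T$ at $\mu=4+O(1/R)$. The $k$-th strip is
given the type $(i,k)$. Its direction $r_{(i,k)}$ depends only on this type, and
the eight directions are distinct. The edges $\theta=\pm\frac14$ of the bands
will be our broken lines.

We first find the intersections of the bands. On a band of class $i$, the
coordinates $\lambda_{i+2}$ and $\lambda_{i+3}$ are bounded independently of
$R$. So classes $i$ and $i+2$ are disjoint. Two bands of the same class are also
disjoint. Indeed, at a point of such a band $\lambda_i$ determines $\mu<5$, then
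$\lambda_{i+2}$ determines $s$ and $k\mu$, and then $\lambda_{i+3}$ determines
$y$ and $j$.

Suppose now that the $k$-th strip of $B_i(s,y,j)$ meets the $k'$-th strip of
$B_{i+1}(s',y',j')$. At a common point $\lambda_i$, $\lambda_{i+2}$ and
$\lambda_{i+3}$ are all bounded. Hence $\mu=1+O(1/R)$ on the first strip and
$\mu=2+O(1/R)$ on the second. Comparing the two values of $\lambda_{i+3}$ gives
$$\nu(y)+2j+k+\theta=\nu(s')+2k'+O(1/R).$$
This forces $k=0$, $y=s'$, $j=k'$ and $\theta=O(1/R)$. Conversely, if $k=0$,
$y=s'$ and $j=k'$, then the second strip passes transversally, with its whole
width, through the interior of the first. These double segments are the only
intersections. In particular the broken lines are disjoint.

Next we label the bands. Give $B_i(s,y,j)$ the label $s$ near its fold. Move
outward along each of its strips, and whenever the strip passes through another
band, conjugate its label by the label of that band. Labels change only near
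$\mu=2$, whereas a band is pierced only near $\mu=1$, where it still has its
initial label. The $k'$-th strip of $B_{i+1}(s',y',j')$ passes through exactly
the bands $B_i(s,s',k')$ with $s\in D_i(s',k')$. Its final label is therefore
$\pi_{(i+1,k')}$. In other words, every strip of type $a$ reaches $\partial T$
with the label $\pi_a$.

Now fix $R$ and a point $o\in T$, and put $c_a=o-R'r_a$ with $R'$ large. Replace
each strip of type $a$ by the strip swept out by the rays which leave its fold
and point directly away from $c_a$. Inside $T$ this is a small perturbation, so
the pattern of intersections and the labels are unchanged. Property~(2) now
holds, and so does (5), because the directions $r_a$ are distinct.

To a loop in the complement of the broken lines, in general position with
respect to the bands, assign the product of the labels which it crosses. A small
loop about a double segment crosses labels of the form $x,\ s,\ sxs,\ s$, whose
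product is the identity. So we obtain a representation of the fundamental group
of the complement, and with it a branched covering $N\to T$ satisfying~(1).

On $\partial T$ the bands leave disjoint arcs, those of type $a$ being labelled
$\pi_a$. Every type occurs, and the $\pi_a$ are disjoint. This gives (3).
Finally, a branch curve over an edge of a band of class $i$ joins $N_{(i,0)}$ to
$N_{(i,1)}$, and every component of $N$ meets $\partial N$. This gives (4).
\qed

\end{document}
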